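\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\ori}{\mathrm{or}}
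\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsubsection}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Galois theory and periodicity\\ in complex-periodic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
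\maketitle

\begin{abstract}
We show that every finite Galois cover of the complex-periodification of an $\E_\infty$ ring comes from a unique faithful Galois extension of that ring. No hypothesis of height, nilpotence, connectivity or finiteness is needed, and the stack need not be $0$-affine. We also show that every primitive class in the complex bordism of a homotopy commutative ring spectrum has a spherical power. Together with the nilpotence theorem, this says that the Hurewicz map to the primitives is always an F-isomorphism. As a consequence, the telescope conjecture holds up to F-isomorphism on the homotopy rings of commutative ring spectra. Both proofs play linear growth estimates against Adams--Novikov vanishing lines of arbitrarily small slope.
\end{abstract}

\setcounter{tocdepth}{3}
{\small\tableofcontents}

\newpage
\section{Introduction}
Let $\A$ be an $\E_\infty$ ring. Its \emph{complex-periodification} is the spectral stack $\M_\A^\ori=\Spec\A\times\M_\FG^\ori$, studied by Gregoric \cite{Gre} and by Balderrama--Davies--Linskens \cite{BDL}. The underlying classical stack $\M_\A^\heartsuit$ is built from the comodule $\MU_*\A$, and the descent spectral sequence is the Adams--Novikov spectral sequence of $\A$. Functions on $\M_\A^\heartsuit$ and finite \'etale covers of it belong to classical algebraic geometry. This article is about the extent to which they come from $\A$.
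\[\begin{tikzcd}[column sep=huge,row sep=tiny]
\{\text{Galois extensions of }\A\} & \{\text{torsors over }\M_\A^\heartsuit\}\ar[l,dashed,"\text{Theorem \ref{thmA}}"']\\
\pi_*\A & \{\text{primitives in }\MU_*\A\}\ar[l,dashed,"\text{Theorem \ref{thmB}}"']
\end{tikzcd}\]

Such questions have so far been approached through \emph{$0$-affineness}. Mathew--Meier \cite{MM} identified quasi-coherent sheaves with modules for a class of even periodic stacks, and used this to turn Galois covers into Galois extensions of ring spectra. In \cite[Ths.A--B]{BDL} this is extended to all chromatically quasi-affine stacks of bounded height, and to $\M_\A^\ori$ for $\MU$-nilpotent $\A$.

These are strong hypotheses. The stack of the sphere is not $0$-affine. In general the stack does not even determine the ring: the map $L_n^f\Sph\to L_n\Sph$ is an equivalence on complex-periodifications, but it is not an equivalence for $n\geq2$ \cite{BHLS}. For arbitrary $\A$ one has the nilpotence theorem of Devinatz--Hopkins--Smith \cite{DHS}, which says that only nilpotent classes are lost in passing to the stack. We prove two results in the opposite direction, which construct objects over $\A$ from objects over the stack.

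\subsection{Main results}
Fix a finite group $G$. A \emph{$G$-Galois comodule algebra} over $\MU_*\A$ is a graded-commutative $\MU_*\A$-algebra $V$ in $\MU_*\MU$-comodules, with an action of $G$, such that $V$ is finitely generated, projective and faithfully flat over $\MU_*\A$ and the canonical map $V\otimes_{\MU_*\A}V\to\prod_GV$ is an isomorphism. Galois extensions of $\E_\infty$ rings are meant in the sense of Rognes \cite{Rog}.

\begin{theoremalph}[Galois reconstruction]\label{thmA}
Let $\A$ be any $\E_\infty$ ring. The functor $\B\mapsto\MU_*\B$ is an equivalence from the $\infty$-groupoid of faithful $G$-Galois extensions $\A\to\B$ with $\MU_*\B$ flat over $\MU_*\A$ to the groupoid of $G$-Galois comodule algebras over $\MU_*\A$. In particular, every $G$-torsor over $\M_\A^\ori$ is of the form $\M_\B^\ori$ for a unique such $\B$.
\end{theoremalph}

The realization theorems of Baker--Richter \cite{BR} and Lurie \cite[Th.7.5.0.6]{HA} concern extensions which are \'etale on homotopy groups. Theorem \ref{thmA} replaces homotopy groups by complex bordism, so it also covers extensions such as $\mathrm{KO}\to\mathrm{KU}$. For $\MU$-nilpotent $\A$ it follows from \cite[Th.B]{BDL}. In general the obvious candidate for $\B$, the global sections of the torsor, is wrong: for the trivial group it is the $\MU$-nilpotent completion of $\A$. One consequence of the theorem is that the \emph{reconstructible} stacks of \cite{BDL} are closed under finite Galois covers, whether or not they are $0$-affine (Corollary \ref{cor:reconstructible}).

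The uniqueness in Theorem \ref{thmA} rests on a statement about functions, which needs no coherence at all. Call a map of graded rings an \emph{F-isomorphism} if every homogeneous element of its kernel is nilpotent and every homogeneous element of its target has a power in the image.

\begin{theoremalph}[Periodicity]\label{thmB}
Let $R$ be a homotopy commutative and associative ring spectrum. Every homogeneous primitive in $\MU_*R$ has a power in the image of $\pi_*R$. Hence the Hurewicz map
\[\pi_*R\longrightarrow\Ext^{0,*}_{\MU_*\MU}(\MU_*,\MU_*R)\]
is an F-isomorphism.
\end{theoremalph}

The assertion about the kernel is the nilpotence theorem. If $R$ is finite of type $n$ and the primitive is a power of $v_n$, the assertion about the image is the existence of $v_n$-self maps, due to Hopkins--Smith \cite{HS}. See Burklund--Hausmann--Levy--Meier \cite{BHLM} for this view of the periodicity theorem and for an equivariant version. For $\MU$-nilpotent $R$, Theorem \ref{thmB} follows from a horizontal vanishing line, by the argument used in \cite{MNN}. Here there is no such line, and $R$ need not be torsion, $p$-local or bounded below. The theorem applies, for instance, to $\mathrm{MSp}$ and $\mathrm{MString}$.

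\begin{theoremalph}[Invariance]\label{thmC}
Let $R\to R'$ be a map of homotopy commutative and associative ring spectra which is an isomorphism on $\MU_*$, such as $L_n^fR\to L_nR$.
\begin{enumerate}
\item The map $\pi_*R\to\pi_*R'$ is an F-isomorphism.
\item If $R\to R'$ is a map of $\E_\infty$ rings, then base change is an equivalence on faithful $G$-Galois extensions with flat $\MU$-homology.
\end{enumerate}
\end{theoremalph}

Part 2 is related to work of Carmeli--Schlank--Yanovski \cite{CSY}, who lift the abelian Galois extensions of the $K(n)$-local sphere to the $T(n)$-local sphere. Burklund--Clausen--Levy have announced such a lifting for all of its Galois extensions. We do not treat those completed categories. We also prove nothing about Galois extensions of $\MU\otimes\A$ which are not flat, and we give no bound on the exponents in Theorem \ref{thmB}.

\subsection{The proof of Theorem \ref{thmA} in brief}
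A Galois comodule algebra deforms uniquely through the Adams--Novikov filtration. The difficulty is that the limit of these deformations need not come from $\A$. We get around this by keeping track of growth.

\paragraph{Vanishing lines:} The $r$th stage of the deformation only involves classes from $\tau_{\geq-N}\A$, for some $N=N(r)$. The Adams--Novikov spectral sequence has vanishing lines of every positive slope. So if $N(r)$ grows at most linearly, the limit is defined over $\A$ itself.

\paragraph{Newton's method:} To obtain linear growth, we regard the Whitehead filtration of $\A$ as a filtration by order of pole in a parameter $t$. The cover extends across $t=0$, where it is ramified. Newton's method then doubles the precision $r$ at each step, at the cost of a fixed power of $t$.

The model for this argument is the approximation theorem of Elkik \cite{Elk}, \cite[\S5.4]{GR}, with $\A$ in the role of a weakly complete ring in the sense of Monsky--Washnitzer \cite{MoWa}. The vanishing lines are due to Hopkins--Smith; see \cite{HPS,Mat18,BHS} for accounts. We need a uniform version, which we prove by their method.

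\subsection{Outline}
\paragraph{(\S\ref{sec:filtered})} We introduce a filtered version of $\QCoh(\M_\FG^\ori)$ and prove the uniform vanishing line (Proposition \ref{prop:vanishing}). We deduce that global sections behave well on objects lying below a line.

\paragraph{(\S\ref{sec:periodicity})} We prove Theorem \ref{thmB} by applying the vanishing line to a free algebra, and derive part 1 of Theorem \ref{thmC}.

\paragraph{(\S\ref{sec:galois})} In \S\ref{ssec:algebra} we show that a Galois comodule algebra is finitely built from the unit, which lets us extend it across $t=0$. In \S\ref{ssec:lattices} we show that objects of linear growth are algebraizable. Newton's method is set up in \S\ref{ssec:newton}, and \S\ref{ssec:proof} completes the proofs.

From now on, ``category'' means $\infty$-category. We use the nilpotence theorem \cite[Th.1]{DHS} in two forms. The kernel of the $\MU$-Hurewicz map of a homotopy associative ring spectrum consists of nilpotent elements, and a map of finite spectra which is null after tensoring with $\MU$ is smash nilpotent. By the first, an $\MU$-acyclic ring spectrum is zero. So is an $\MU$-acyclic perfect module over an $\E_\infty$ ring, as one sees from its endomorphism ring.

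\section{Filtered sheaves and vanishing lines}\label{sec:filtered}
\subsection{Filtered quasi-coherent sheaves}
\subsubsection{Basic definitions}\label{sssec:defs}
A filtered spectrum is a tower $\cdots\to X_{w+1}\to X_w\to\cdots$, or equivalently a graded module over $\Sph[\tau]$. Put $\pi_{n,s}X=\pi_nX_{n+s}$ and write $\Sigma^{n,s}$ for the corresponding shifts. Thus $\Sigma=\Sigma^{1,-1}$ and $\tau\colon\Sigma^{0,-1}X\to X$. A filtered spectrum is \emph{$j$-connective} if $\pi_{n,s}X=0$ for $s>-j$. This defines a left complete t-structure compatible with the tensor product.

\begin{mydef}
Let $W^k=\tau_{\geq\star}(\MU^{\otimes(k+1)})$ be the Whitehead filtration, and set
\[\cQ=\lim_{[k]\in\Delta}\Mod_{W^k}(\mathrm{Sp}^{\mathrm{fil}}).\]
For $M=(M^k)$ in $\cQ$, define
\[H_{n,s}M=\pi_{n,s}M^0,\qquad\pi_{n,s}M=\pi_{n,s}\Tot M^\bullet,\qquad\Gamma(M)=(\Tot M^\bullet)[\tau^{-1}].\]
We write $h\colon\pi_{n,s}M\to H_{n,s}M$ for the natural map.
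\end{mydef}

This is a completed form of the synthetic spectra of Pstr\k{a}gowski \cite{Pst}; compare \cite{GIKR}. Colimits and tensor products are computed levelwise. As $\pi_{*,*}W^k=\pi_*(\MU^{\otimes(k+1)})[\tau]$, the coface maps are flat. So each $H_{*,s}M$ is a comodule, and there is a conditionally convergent spectral sequence
\begin{equation}\label{eq:dss}
\Ext^{k,n+k}(H_{*,s-k}M)\Longrightarrow\pi_{n,s}M,
\end{equation}
where $\Ext(N)=\Ext_{\MU_*\MU}(\MU_*,N)$.

A spectrum $X$ defines an object $\nu X$ with $(\nu X)^k=\tau_{\geq\star}(\MU^{\otimes(k+1)}\otimes X)$. The following properties can be read off from the definition.
\begin{enumerate}
\item The functor $\nu$ is lax symmetric monoidal, and strong monoidal on finite spectra with even cells. It preserves filtered colimits, and cofiber sequences which are short exact on $\MU_*$.
\item The group $H_{n,s}\nu X$ is $\MU_nX$ for $s\leq0$ and zero for $s>0$. The group $\pi_{n,0}(\nu X/\tau)$ consists of the primitives in $\MU_nX$.
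\item If $X$ is bounded below, then $\pi_{n,s}\nu X=\pi_nX$ for $s\leq0$, so $\Gamma(\nu X)=X$. This uses that $X$ is $\MU$-nilpotent complete \cite{Bou}.
\end{enumerate}

\subsubsection{Objects below a line}
\begin{mydef}
For $0<\eps\leq1$ and a real number $c$, let $\cQ_\eps(c)\subseteq\cQ$ consist of those $M$ with $H_{n,s}M=0$ whenever $s-\eps n>c$.
\end{mydef}

For example, if $X$ is an $m$-connective spectrum then $\nu X\in\cQ_\eps(-\eps m)$.

\begin{lemma}\label{lem:closure}
The subcategory $\cQ_\eps(c)$ is closed under colimits and extensions, and the tensor product carries $\cQ_\eps(c)\times\cQ_\eps(c')$ into $\cQ_\eps(c+c')$.
\end{lemma}
\begin{proof}
The first claim follows from long exact sequences. The ring $\pi_{*,*}W^0$ lies in the region $s-\eps n\leq0$. So for $M\in\cQ_\eps(c)$, the usual cellular approximation builds $M^0$ from cells $\Sigma^{n,s}W^0$ with $s-\eps n\leq c$. This gives the second claim.
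\end{proof}

\subsection{Vanishing lines}
\subsubsection{The uniform vanishing line}
Let $\mathcal P$ be the algebra of reduced powers at $p$, with $P^i=\mathrm{Sq}^{2i}$ acting on even modules if $p=2$. Let $\mathcal P(r)$ be the subalgebra generated by $P^1,\dots,P^{p^r}$. We use the following result of J.\,H.~Smith: \emph{for each $p$ and $r$ there is a nonzero finite spectrum with even cells whose mod $p$ cohomology is free over $\mathcal P(r)$.} It is obtained $p$-locally as a summand of a smash power of a large complex projective space; see \cite[App.C]{Rav92} and \cite[\S4]{HS}, and \cite{MiWi} for the freeness criterion.

\begin{lemma}\label{lem:algvanishing}
For each $\eps$ there is a nonzero finite spectrum $F$ with even cells, the lowest in dimension $0$, with the following property. If $N$ is a comodule concentrated in degrees $\geq m_0$, then
\[\Ext^{k,n+k}(N\otimes_{\MU_*}\MU_*F)=0\qquad\text{for }k>\eps(n-m_0).\]
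\end{lemma}
\begin{proof}
Put $d=1+1/\eps$. For each of the finitely many primes with $2(p-1)<d$, choose $r$ with $2(p-1)p^{r+1}\geq d$ and a spectrum as above. Let $F$ be a shift of their tensor product. At the remaining primes put $r=-1$ and $\mathcal P(-1)=\F_p$.

At every prime, $H=H^*(F;\F_p)$ is free over $\mathcal P(r)$. The surjection $\mathcal P\otimes_{\mathcal P(r)}H\to H$ has $\mathcal P$-free source. Its kernel is again $\mathcal P(r)$-free and begins at least $d$ degrees higher. Iterating gives $\Ext_{\mathcal P}^{k,m}(H,\F_p)=0$ for $m<dk$.

To deduce the lemma we may assume that $N$ is finitely generated, localize at $p$, and pass to $\mathrm{BP}$. Filter the cobar complex by powers of $(p,v_1,v_2,\dots)$, as in the algebraic Novikov spectral sequence \cite[\S4.4]{Rav86}. In each degree this gives the $p$-adic topology on a finitely generated $\Z_{(p)}$-module, so it suffices to treat the associated graded. Filtering $\gr N$ by degree reduces this to the vanishing just proved, shifted by at least $m_0$.
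\end{proof}

\begin{prop}\label{prop:vanishing}
For each $\eps$ there is an integer $C\geq1$ such that, for all $c$ and all $M\in\cQ_\eps(c)$,
\[\tau^C\cdot\pi_{n,s}M=0\qquad\text{whenever }s-\eps n>c+C.\]
\end{prop}
\begin{proof}
Take $F$ as in Lemma \ref{lem:algvanishing}. The comodule $H_{*,s'}M$ lies in degrees $\geq(s'-c)/\eps$. Hence the input of \eqref{eq:dss} for $\nu F\otimes M$ vanishes when $s-\eps n>c$. Allowing for a $\lim^1$ term, we get $\pi_{n,s}(\nu F\otimes M)=0$ for $s-\eps n>c+2$.

Let $w\colon I\to\one$ be the fiber of a bottom cell $\one\to\nu F$. Then $I=\Sigma^{-1}\nu(F/\Sph)$ is dualizable and lies in $\cQ_\eps(2)$. The map $\Sigma^{-1}F/\Sph\to\Sph$ is null after tensoring with $\MU$, so its $k$th smash power is null for some $k\geq1$. By property 3 of $\nu$, applied to the dual of $(F/\Sph)^{\otimes k}$, this says that $\tau^kw^{\otimes k}=0$.

The cofiber of $w^{\otimes k}\otimes M$ has a finite filtration with quotients $\nu F\otimes I^{\otimes j}\otimes M$ for $j<k$. Its homotopy therefore vanishes for $s-\eps n>c+2k$. In that range every element of $\pi_{n,s}M$ lifts to $I^{\otimes k}\otimes M$, and so is killed by $\tau^k$. Take $C=2k$.
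\end{proof}

\subsubsection{Global sections}
\begin{cor}\label{cor:continuity}
Suppose that $M=\colim_jM_j$ and that $M/M_j\in\cQ_\eps(c_j)$, where $c_j\to-\infty$. Then $\colim_j\Gamma(M_j)\simeq\Gamma(M)$.
\end{cor}
\begin{proof}
The cofiber is $\colim_j\Gamma(M/M_j)$. A class in its homotopy is represented in some $\pi_{n,s}(M/M_j)$. For large $j'$, its image in $\pi_{n,s}(M/M_{j'})$ is killed by $\tau^C$.
\end{proof}

\begin{cor}\label{cor:basechange}
If $M\in\cQ_\eps(c)$, then the natural map $\MU\otimes\Gamma(M)\to M^0[\tau^{-1}]$ is an equivalence.
\end{cor}
\begin{proof}
The cosimplicial object underlying $\nu\MU\otimes M$ is split, with totalization $M^0$. Let $\MU^{(2j)}$ be the skeleta of $\MU$. Induction on cells gives $\MU^{(2j)}\otimes\Gamma(M)\simeq\Gamma(\nu\MU^{(2j)}\otimes M)$. Now apply Corollary \ref{cor:continuity} to $M_j=\nu\MU^{(2j)}\otimes M$.
\end{proof}

\section{Periodicity}\label{sec:periodicity}
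\subsection{Powers of primitives}
\subsubsection{The universal example}
Let $\cO$ be the operad in spaces obtained from the free operad on one binary operation by attaching one path witnessing commutativity and one witnessing associativity. Every homotopy commutative and associative ring spectrum admits an $\cO$-algebra structure. The free $\cO$-algebra on an object $X$ is
\[\bigoplus_{N\geq1}D_NX,\qquad D_NX=(\cO(N)\otimes X^{\otimes N})_{h\Sigma_N}.\]

Let $x\in\MU_dR$ be primitive. After squaring, we may assume that $d$ is even. Primitives commute with filtered colimits, so $x$ is the image of a primitive in $\MU_dZ$, for some finite spectrum $Z$ mapping to $R$. We call this class $x$ as well. The map $Z\to R$ extends to the free $\cO$-algebra, so Theorem \ref{thmB} follows from the next statement.

\begin{prop}\label{prop:universal}
Let $Z$ be a finite spectrum and $x\in\MU_dZ$ a primitive of even degree. Then for some $N\geq1$, the class $x^N\in\MU_{dN}D_NZ$ is in the image of $\pi_{dN}D_NZ$.
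\end{prop}

\subsubsection{The proof}
The point is to filter the free algebra in such a way that the factors of $x$ do not count towards the stem.

\begin{proof}[Proof of Proposition \ref{prop:universal}]
View $x$ as a map $\Sigma^{d,0}\one\to\nu Z/\tau$, and let $X$ be its pullback along $\nu Z\to\nu Z/\tau$. There is a map $X\to\nu Z$ and a cofiber sequence
\[Y\to X\to\Sigma^{d,0}\one,\qquad Y=\Sigma^{0,-1}\nu Z.\]
Choose $b\geq1$ such that $Z$ is $(d-b)$-connective, and put $\eps=1/2b$. Then $Y\in\cQ_\eps(-\eps d-\frac12)$. Let $C$ be the constant of Proposition \ref{prop:vanishing}.

The two-step filtration $Y\to X$ induces a multiplicative decreasing filtration $F^i$ on the free $\cO$-algebra on $X$, with
\[\gr^iD_NX=\bigl(\cO(N)\otimes Y^{\otimes i}\otimes(\Sigma^{d,0}\one)^{\otimes(N-i)}\bigr)_{h(\Sigma_i\times\Sigma_{N-i})}\]
for $0\leq i\leq N$. It has the following properties.
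\begin{enumerate}
\item[(a)] $F^iD_NX\in\cQ_\eps(-\eps dN-i/2)$, by Lemma \ref{lem:closure}.
\item[(b)] $H_{n,s}F^iD_NX=0$ for $s>-i$, as $Y$ is $1$-connective. The same holds for $F^i/F^j$.
\item[(c)] $\pi_{n,1}\gr^iD_NX$ is a torsion group. Indeed, by (b) only terms with $k\geq1$ contribute to it in \eqref{eq:dss}. These are torsion, as higher Ext groups vanish rationally. Only finitely many are nonzero, since $H_{n,s}\gr^iD_NX$ is bounded below in $n$, uniformly in $s$.
\end{enumerate}

\emph{Step 1: lifting through finitely many layers.} The filtration gives a multiplicative spectral sequence with graded-commutative first page $\bigoplus_{i,N}\pi_{*,*}\gr^iD_NX$. Let $\xi\in\pi_{d,0}\gr^0D_1X$ be the fundamental class. If $\xi^N$ survives to the $j$th page, then $d_j(\xi^N)$ is torsion by (c). Hence
\[d_j(\xi^{Nm})=m\,\xi^{N(m-1)}d_j(\xi^N)=0\]
for a suitable $m\geq1$. Put $i=2C+1$. By induction on $j$, some power $\xi^N$ lifts to a class $z\in\pi_{dN,0}(D_NX/F^i)$.

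\emph{Step 2: lifting through the rest.} The obstruction to lifting $z$ to $D_NX$ lies in $\pi_{dN-1,1}F^iD_NX$. By (a) and Proposition \ref{prop:vanishing}, this group is killed by $\tau^C$, whatever the value of $N$. So $\tau^Cz$ lifts to some $z'\in\pi_{dN,-C}D_NX$.

\emph{Step 3: the Hurewicz image.} By (b), $h(\xi)$ lifts uniquely to a class $\bar x\in H_{d,0}X$. By construction $\bar x$ maps to $x\in H_{d,0}\nu Z$. The classes $h(z)$ and $\bar x^N$ agree in $\gr^0$. They therefore agree modulo $F^i$, because $H_{dN,0}(F^1/F^i)=0$. Thus $h(z')$ and $\tau^C\bar x^N$ agree modulo $F^i$. As $i>C$, we have $H_{dN,-C}F^i=0$, so they are equal.

Finally, push $z'$ forward along $D_NX\to D_N\nu Z\to\nu D_NZ$. The spectrum $D_NZ$ is bounded below, so we obtain a class in $\pi_{dN}D_NZ$. Its Hurewicz image is $x^N$.
\end{proof}

\begin{remark}
Commutativity cannot be dropped. The top cell of $Z=\Sph\cup_{\eta^2}e^3$ carries a primitive $x$. If $x^N$ were spherical in the tensor algebra on $Z$, then collapsing all but one factor of $Z^{\otimes N}$ would split off the top cell of $Z$.
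\end{remark}

\subsection{Consequences}
\subsubsection{Idempotents and invariance}
\begin{cor}\label{cor:idempotents}
For $R$ as in Theorem \ref{thmB}, the Hurewicz map is a bijection from the idempotents of $\pi_0R$ to the primitive idempotents of $\MU_0R$.
\end{cor}
\begin{proof}
A primitive idempotent equals its powers, so it lies in the image. Idempotents lift uniquely modulo a nil ideal.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thmC}]
Call the map $f$. Its kernel consists of nilpotent elements by the nilpotence theorem. Let $z\in\pi_*R'$, which we may take to have even degree. By Theorem \ref{thmB} for $R$, we have $z^N=f(a)+n$ for some $a\in\pi_*R$ and some $n$ with zero Hurewicz image. Then $n$ is nilpotent. It is also torsion, as the Hurewicz map is rationally injective. By the binomial theorem, $z^{Nm}=f(a^m)$ for sufficiently divisible $m$. For the example, recall that $\MU\otimes L_n^f\Sph\simeq\MU\otimes L_n\Sph$ by the localization theorem \cite[\S7.5]{Rav92}.
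\end{proof}

\begin{cor}
Let $L$ be an invertible module over an $\E_\infty$ ring $\A$. If $\MU_*L\cong\MU_*\A$ as $\MU_*\A$-modules in comodules, then $L$ has finite order in the Picard group.
\end{cor}
\begin{proof}
The ring $\bigoplus_{n\geq0}L^{\otimes2n}$ is homotopy commutative. Apply Theorem \ref{thmB} to a primitive generator of $\MU_0L^{\otimes2}$. This gives a map $\A\to L^{\otimes2N}$ whose cofiber is perfect and $\MU$-acyclic, hence zero.
\end{proof}

\section{Galois theory}\label{sec:galois}
Throughout this section, $\A$ is an $\E_\infty$ ring and $G$ is a finite group.

\subsection{Galois comodule algebras}\label{ssec:algebra}
\subsubsection{Generation by the unit}
Let $\G=\Spec\Z[b_1,b_2,\dots]$ be the graded group scheme of strict automorphisms of the formal line. A comodule is a $\G$-equivariant graded $\MU_*$-module, and its primitives are the invariants. Each element of an equivariant module lies in a finitely generated $\G$-stable subgroup, whose elements of lowest degree are invariant. In particular, \emph{every nonzero equivariant module contains a nonzero invariant}.

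For a graded-commutative ring $E$ with an action of $\G$, let $\cD(E)$ be the derived category of equivariant graded $E$-modules. By this we mean the limit of the derived categories of the graded rings $E\otimes\Z[b_1,b_2,\dots]^{\otimes k}$. Let $\cT(E)$ be the thick subcategory generated by the graded shifts of $E$. For $E=\MU_*\A$, comparing cosimplicial diagrams identifies $\cD(E)$ with $\Mod_{\nu\A/\tau}(\cQ)$.

\begin{prop}\label{prop:generation}
Every $G$-Galois comodule algebra $V$ over $\MU_*\A$ lies in $\cT(\MU_*\A)$.
\end{prop}

\begin{proof}
We consider equivariant $G$-Galois extensions $V$ of varying rings $E$. We write $V/f$ for a cofiber and $V/(f)$ for an ordinary quotient. The proof uses two observations.

(i) \emph{Let $S$ be a multiplicative set of even invariants. If $S^{-1}V\in\cT(S^{-1}E)$ and $V/f\in\cT(E)$ for all $f\in S$, then $V\in\cT(E)$.} Indeed, Ext groups between perfect objects commute with localization. Clearing denominators, some $f\in S$ factors, as an endomorphism of $V$, through an object of $\cT(E)$. In the Verdier quotient by $\cT(E)$, this $f$ is both zero and invertible on $V$.

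(ii) \emph{Let $E$ be Noetherian and $f$ an even invariant. If $V/(f^m)\in\cT(E/(f^m))$ for all $m$, then $V/f\in\cT(E)$.} Indeed, $f$ is injective on $f^mE$ for large $m$. Then $E/f$ is equivalent to the complex $E/(f^m)\to E/(f^{m+1})$ of $E/(f^{m+1})$-modules. So $V\otimes_EE/f$ is in the thick subcategory generated by the shifts of $E/f$.

\emph{Reductions.} As $\Spec(\MU_*\otimes\Q)$ is a $\G$-torsor, $V\otimes\Q$ is extended from a finitely generated projective module over the invariants. By (i), it therefore suffices to show that $V/p\in\cT$ for each prime $p$. The extension $V$, with its actions, descends to a finitely generated $\G$-stable subring. By (ii), it now suffices to prove that $V\in\cT(E)$ whenever $E$ is Noetherian and $p$ is nilpotent in $E$.

By Noetherian induction, assume this for all proper equivariant quotients of $E$, and let $E\neq0$. Let $S$ be the set of even homogeneous invariants outside a minimal homogeneous prime of $E^\G$. No element of $S$ is nilpotent, so by (i) and (ii) we may replace $E$ by $S^{-1}E$. Now every homogeneous element of $E^\G$ is nilpotent or a unit. The ring $V^\G$ is integral over $(V^\G)^G=E^\G$. Replace $V$ by an indecomposable factor and $G$ by its stabilizer. Then the same dichotomy holds in $V^\G$. Let $G_0\trianglelefteq G$ be the subgroup which acts trivially on $V^\G$ modulo nilpotents.

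\emph{The group $G_0$ is a $p$-group.} Suppose that $g\in G_0$ is nontrivial of order prime to $p$. The reduced ring $V_{\mathrm{red}}$ is equivariant, and $g$ acts nontrivially on it because $V$ is Galois. So $(g-1)V_{\mathrm{red}}$ contains a nonzero invariant $y$. As $p$ and the nilradical are nilpotent, $y^{p^k}$ lifts to $V^\G$ for large $k$. It is therefore fixed by $g$. Frobenius is injective on $V_{\mathrm{red}}$, so $gy=y$. This is impossible for a nonzero element of $(g-1)V_{\mathrm{red}}$, since the order of $g$ is invertible.

\emph{The algebra $V'=V^{G_0}$ lies in $\cT(E)$.} For $s\in V^\G$, the norm $\prod_{g\in G_0}gs$ is congruent up to sign to $s^{|G_0|}$ modulo nilpotents. So for each nontrivial $g\in G/G_0$ there is an even element $s_g\in(V')^\G$ with $s_g-gs_g$ not nilpotent, and hence a unit. Write
\[\prod_{g\neq1}(s_g-gs_g)^{-1}(1\otimes s_g-gs_g\otimes1)=\sum_ix_i\otimes y_i,\]
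with $x_i,y_i$ homogeneous invariants. Then $\sum_ix_i\,g(y_i)=\delta_{g,1}$, so $v=\sum_ix_i\operatorname{tr}(y_iv)$ for all $v\in V'$. This exhibits $V'$ as an equivariant retract of a finite sum of shifts of $E$.

\emph{Conclusion.} As $G_0$ is a $p$-group, $\F_p[G]$ has a finite filtration with quotients $\F_p[G/G_0]$. Applying $V\otimes^{\mathbf L}_{\Z[G]}-$ shows that $V/p$ is finitely built from $V'/p$. As $p$ is nilpotent, $V$ lies in the thick subcategory generated by $V/p$.
\end{proof}

\subsection{Lattices}\label{ssec:lattices}
\subsubsection{Definitions}
Consider the $\Z$-graded object of $\cQ$ given by
\[\widetilde\A_N=\nu(\tau_{\geq-N}\A).\]
It is a commutative algebra over the bigraded ring $\Sph[t,\tau]$, where $t$ raises $N$ by one. Inverting $t$ gives $\nu\A$.

\begin{mydef}
For a commutative $\Sph[t,\tau]$-algebra $R$ in bigraded spectra, let $\cC(R)$ be the category of dualizable modules over $\widetilde\A\otimes_{\Sph[t,\tau]}R$ in graded objects of $\cQ$. Given an integer $K\geq1$, put
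\[P=\Sph[t,u],\qquad u=\tau/t^K.\]
We call the objects of $\cC(P)$ \emph{lattices}.
\end{mydef}

Informally, a function in the lattice ring $\Lambda=\widetilde\A\otimes_{\Sph[t,\tau]}P$ may have a pole of order $Kr$ in its coefficient of $\tau^r$.

\subsubsection{Algebraization}
\begin{prop}\label{prop:algebraization}
The functor $\Phi(M)=\colim_N\Gamma(M_N)$ is an exact symmetric monoidal functor $\cC(P)\to\Perf(\A)$ which inverts $t$. There are equivalences, natural in $M$ and in $[k]\in\Delta$,
\[\MU^{\otimes(k+1)}\otimes\Phi(M)\simeq M^k[t^{-1},\tau^{-1}].\]
\end{prop}
\begin{proof}
Put $\eps=1/2K$. Filter $P$ by the $\Sph[t,\tau]$-submodules generated by $1,u,\dots,u^j$. For $j\geq1$ the $j$th quotient is $u^j\cdot\Sph[t,\tau]/t^K$. So $\Lambda_N$ has an exhaustive filtration which starts with $\widetilde\A_N$ and has quotients
\[\Sigma^{0,-j}\bigl(\widetilde\A_{N+Kj}/\widetilde\A_{N+K(j-1)}\bigr)\in\cQ_\eps(\eps N-j/2).\]
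In particular, $\Lambda_N\in\cQ_\eps(\eps N)$. By Corollary \ref{cor:continuity}, $\Gamma(\Lambda_N)$ is the colimit of the global sections of the stages of this filtration. The quotients vanish after inverting $t$, so
\[\Phi(\Lambda)\simeq\colim_N\Gamma(\widetilde\A_N)\simeq\colim_N\tau_{\geq-N}\A\simeq\A.\]

If $M$ is a lattice, then $M^0$ is a retract of a finite cell $\Lambda^0$-module. So each $M_N$ lies in some $\cQ_\eps(c)$. Corollary \ref{cor:basechange} gives the displayed equivalence for $k=0$, and the general case follows by base change. Thus the lax symmetric monoidal functor $\Phi$ becomes strong monoidal after tensoring with $\MU$.

Let $\cE$ be the Verdier localization of $\cC(P)$ which inverts $t$ and $\tau$. Its mapping spectra are $\Phi(M^\vee\otimes M')$, so its unit has endomorphism ring $\A$. The endomorphism ring of $M$ in the quotient of $\cE$ by the thick subcategory generated by the unit is the cofiber of
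\[\Phi(M^\vee)\otimes_\A\Phi(M)\to\Phi(M^\vee\otimes M).\]
This ring is $\MU$-acyclic, hence zero. So $\cE$ is generated by its unit, and $\Phi$ identifies its idempotent completion with $\Perf(\A)$.
\end{proof}

\subsubsection{Patching}\label{sssec:patching}
We regard $P$ as graded by the monomials in $t$ and $u$. Discarding all degrees divisible by a given monomial $g$ is a symmetric monoidal localization. It gives commutative $P$-algebras $P/g$, functorially in $g$ under divisibility.

Let $R\to P/g$ be a map of $P$-algebras graded by monomials, whose fiber $J$ lies in degrees divisible by $g$ but not by $g^2$. Let $R^+$ be obtained from $P/g\otimes_RP/g$ by discarding the degrees divisible by $g^2$. The module $J\otimes_RJ$ lies in the discarded degrees. It follows that the multiplication $J\otimes_RJ\to R$ is null, that $R^+\to P/g$ has fiber $\Sigma J$, and that
\begin{equation}\label{eq:squarezero}
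R\simeq P/g\times_{R^+}P/g.
\end{equation}
Here both maps $P/g\to R^+$ are sections of $R^+\to P/g$. We put $Q(g)=(P/g^2)^+$. The same construction then applies to $R=Q(g)$.

\begin{lemma}\label{lem:patching}
Base change induces equivalences
\[\cC(P)\simeq\lim_j\cC(P/u^j),\qquad\cC(P/g^2)\simeq\cC(P/g)\times_{\cC(Q(g))}\cC(P/g).\]
\end{lemma}
\begin{proof}
We work at one cosimplicial level at a time. There all the rings are connective for the t-structure of \S\ref{sssec:defs}, and dualizable modules are bounded below. It suffices to prove the analogous statements for bounded below modules, since dualizability is detected in limits.

The first statement follows from left completeness, as the ideal $(u^j)$ is $j$-connective. The second is Milnor patching, as in \cite[Th.16.2.0.2]{SAG}. By \eqref{eq:squarezero}, base change is fully faithful, with right adjoint given by the fiber product. As the fiber of $Q(g)\to P/g$ is $1$-connective, the lowest nonzero homotopy of a patching datum is a quotient of that of its fiber product. So the right adjoint is conservative.
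\end{proof}

\subsection{Newton's method}\label{ssec:newton}
\subsubsection{A finite presentation}
Let $\mathrm{Cat}^\otimes$ be the category of small stable symmetric monoidal categories, not assumed idempotent complete. Write $\cD^\natural$ for the idempotent completion of $\cD$. A commutative algebra $V$ in $\cD^\natural$ is \emph{separable} if its multiplication $V\otimes V\to V$ is the projection onto a direct factor. Any retraction of an algebra map $V'\to V\otimes V'$ is a base change of this multiplication. So for any commutative algebra $V'$,
\begin{equation}\label{eq:maps}
\Map(V,V')=\{\text{idempotents }z\in\pi_0\map(\one,V\otimes V')\mid V'\xrightarrow{\ \simeq\ }(V\otimes V')[z^{-1}]\}.
\end{equation}
Ramzi \cite{Ram} proves that \emph{separable commutative algebras in $\cD^\natural$ are equivalent to separable commutative algebras in its homotopy category}.

Let $\cX(\cD)$ be the groupoid of separable commutative algebras in $\cD^\natural$, and let $L\cX(\cD)$ be its free loop space. Call an object of $\mathrm{Cat}^\otimes$ a \emph{finite cell category} if it is obtained from finite spectra by finitely many steps. Each step freely adjoins either an object or a nullhomotopy of a given morphism.

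\begin{lemma}\label{lem:finitecell}
The functor $L\cX$ is corepresented by a finite cell category.
\end{lemma}
\begin{proof}
Idempotent completion preserves limits of stable categories, since $X\oplus\Sigma X\in\cD$ for all $X\in\cD^\natural$. Idempotents of $\E_\infty$ rings also commute with limits, so $\cX$ preserves limits. It preserves filtered colimits by Ramzi's theorem. So it is corepresented by a compact object $\cU$.

A morphism is a nullhomotopy of a zero map. A morphism is inverted by adjoining a nullhomotopy of the identity of its cofiber. Two nullhomotopies are identified by adjoining a nullhomotopy of their difference. By induction on cells, finite cell categories are therefore closed under coequalizers, and hence under finite colimits. They are compact, and they generate, as they include the free categories on an object and on a morphism.

So there are maps $i\colon\cU\to\cU_0$ and $r\colon\cU_0\to\cU$ with $ri\simeq\mathrm{id}$ and $\cU_0$ a finite cell category. We now use Mather's trick. The coequalizer of $ir$ and the identity is a finite cell category. It is equivalent to the coequalizer of $ri$ and the identity, which corepresents $L\cX$.
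\end{proof}

A \emph{$t$-category} is an object of $\mathrm{Cat}^\otimes$ under the category of finite graded $\Sph[t]$-modules. Each $\cC(R)$ is an example. A $t$-category $\cC$ has twists $X(N)$ and maps $t\colon X\to X(1)$. Its base change $\cC[t^{-1}]$ to finite spectra has the same objects, and mapping spectra $\colim_N\map(X,Y(N))$.

\begin{lemma}\label{lem:model}
Let $\cC_0$ be a $t$-category and $V\in\cX(\cC_0[t^{-1}])$. There is a functor $\cY$ on $t$-categories, corepresented by a compact object, with natural equivalences
\[\cY(\cC[t^{-1}])\simeq L\cX(\cC[t^{-1}]),\]
and there is a point of $\cY(\cC_0)$ whose image is the constant loop at $V$.
\end{lemma}
\begin{proof}
The constant loop is a functor from the finite cell category of Lemma \ref{lem:finitecell} to $\cC_0[t^{-1}]$. We lift this category and this functor to $t$-categories, one cell at a time. A cell adjoining an object lifts because $\cC_0$ and $\cC_0[t^{-1}]$ have the same objects. For a cell adjoining a nullhomotopy, represent the morphism as $f\colon X\to Y(N)$ in the $t$-category already built. The given nullhomotopy of its image in $\cC_0[t^{-1}]$ comes from a nullhomotopy of $t^mf$ in $\cC_0$, for some $m$. Attach the cell along $t^mf$. Inverting $t$ commutes with cell attachments, so the resulting $t$-category corepresents a functor $\cY$ as required.
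\end{proof}

\subsubsection{Doubling the precision}
\begin{prop}\label{prop:newton}
Let $\cY$ be as in Lemma \ref{lem:model}. There is an integer $c\geq1$ with the following property. For every $K$, every monomial $g$ in $t$ and $u$, and every $y\in\cY(\cC(P/t^cg))$, the image of $y$ in $\cY(\cC(P/g))$ lifts to $\cY(\cC(P/g^2))$.
\end{prop}
\begin{proof}
Suppose not. Then for each $n\geq1$ we find an integer $K_n$, a monomial $g_n$ and a point $y_n\in\cY(\cC(P/t^ng_n))$ whose reduction modulo $g_n$ does not lift modulo $g_n^2$. Here $P$ depends on $K_n$. Put $g_{n,c}=t^{n-c}g_n$ and form the $t$-categories
\begin{gather*}
\cE=\colim_c\prod_{n\geq c}\cC(P/g_{n,c}),\qquad\cE'=\colim_c\prod_{n\geq c}\cC(P/g_{n,c}^2),\\
\cE''=\colim_c\prod_{n\geq c}\cC(Q(g_{n,c})).
\end{gather*}
By Lemma \ref{lem:patching}, $\cE'\simeq\cE\times_{\cE''}\cE$. The pullback is formed along two sections of the reduction functor $\rho\colon\cE''\to\cE$.

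We claim that $\cY(\rho)$ is a monomorphism. Granting this, $\cY(\rho)$ is an equivalence, since it has a section. Hence so is $\cY(\cE')\to\cY(\cE)$, and the point $(y_n)$ lifts to $\cE'$. By compactness it lifts at some finite stage $c$. Taking the factor $n=c$ then gives a contradiction. The claim is the combination of the following two steps.

\emph{Step 1: the functor $\cE''\to\cE\times_{\cE[t^{-1}]}\cE''[t^{-1}]$ is fully faithful.} The fiber of $Q(g)\to P/g$ is $\Sigma(g)/(g^2)$. The map $Q(tg)\to Q(g)$ induces the suspension of the natural map
\[(tg)/(t^2g^2)\longrightarrow(g)/(g^2).\]
As $Q(tg)$-modules, both sides are obtained from a free module on one generator by discarding degrees. Such a map is thus determined by the image of the generator. Ours is therefore $t$ times the map, to a twist of the target, which sends generator to generator.

Now let $X$ and $Y$ be objects of $\cE''$. The fiber of $\map(X,Y)\to\map(\rho X,\rho Y)$ is a colimit over $c$ of mapping spectra with coefficients in these ideals. We have just seen that each transition map is divisible by $t$. So $t$ acts invertibly on this fiber, which proves Step 1.

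\emph{Step 2: the map $\cX(\cE''[t^{-1}])\to\cX(\cE[t^{-1}])$ is a monomorphism.} The same then holds for $L\cX$. We check that reduction is conservative and preserves the idempotents in \eqref{eq:maps}.

By \S\ref{sssec:patching}, the morphisms killed by $\rho$ form an ideal of square zero, both for composition and for the tensor product. This persists after inverting $t$ and idempotent completing. So reduction is conservative.

Let $V$ be a commutative algebra in $\cE''[t^{-1}]^\natural$. Put $T=\map(\one,V)$ and $\bar T=\map(\one,\rho V)$. Apply \eqref{eq:squarezero} to the rings $R=Q(g_{n,c})$ and pass through the same products, colimits and localization. We obtain a pullback of $\E_\infty$ rings $T\simeq\bar T\times_{T^+}\bar T$. Both maps to $T^+$ are sections of a map $T^+\to\bar T$ whose kernel on $\pi_0$ has square zero. So $T^+$ and $\bar T$ have the same idempotents, and hence so do $T$ and $\bar T$. By \eqref{eq:maps}, reduction is fully faithful on separable commutative algebras.
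\end{proof}

\subsection{Reconstruction of Galois covers}\label{ssec:proof}
\subsubsection{The proof of Theorem \ref{thmA}}
\begin{prop}\label{prop:existence}
Let $V$ be a $G$-Galois comodule algebra over $\MU_*\A$. There is a separable commutative algebra $\B$ in $\Perf(\A)$ with $\MU_*\B\cong V$ as $\MU_*\A$-algebras in comodules.
\end{prop}
\begin{proof}
Let $\cC_0=\cC(\Sph[t,\tau]/\tau)$. The algebra $\widetilde\A/\tau$ lies in the heart. So mapping spectra in $\cC_0$ are totalizations of uniformly bounded above spectra, and these totalizations commute with inverting $t$. Hence $\cC_0[t^{-1}]\to\cD(\MU_*\A)$ is fully faithful. By Proposition \ref{prop:generation}, $V$ lies in $\cC_0[t^{-1}]^\natural$, where it is a separable commutative algebra. Choose $\cY$ and $y\in\cY(\cC_0)$ by Lemma \ref{lem:model}. Choose $c$ by Proposition \ref{prop:newton}, and put $K=2c$.

Since $\tau=t^{2c}u$, there is a map $\Sph[t,\tau]/\tau\to P/t^{2c}u$. Its composite with the projection to $P/u$ is an equivalence. So $y$ extends to a point $y_0\in\cY(\cC(P/t^{2c}u))$. Given a point $y_i$ over $P/t^{2c}u^{2^i}$, apply Proposition \ref{prop:newton} with $g=t^cu^{2^i}$. This produces a point $y_{i+1}$ over $P/g^2=P/t^{2c}u^{2^{i+1}}$ which agrees with $y_i$ modulo $g$. The reductions of the $y_i$ modulo $u^{2^i}$ thus form a compatible system. By Lemma \ref{lem:patching}, they define a point of $\cY(\cC(P))$ which reduces to $y$ modulo $u$.

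Inverting $t$ and forgetting the loop, we obtain a separable commutative algebra $\cV$ in $\cC(P)[t^{-1}]^\natural$. Put $\B=\Phi(\cV)$, which is a separable commutative algebra in $\Perf(\A)$ by Proposition \ref{prop:algebraization}.

It remains to compute $\MU_*\B$. Once $t$ is inverted, $u$ and $\tau$ differ by a unit. So $\cV$ gives a dualizable $\nu\A$-module with $\cV/\tau\simeq V$. Each $\cV^k$ is bounded below, and its reduction modulo $\tau$ lies in the heart. It is therefore connective, and the long exact sequence for $\tau$ gives
\[\pi_*(\cV^k[\tau^{-1}])\cong\pi_{*,0}\cV^k\cong\pi_{*,0}(\cV^k/\tau).\]
These isomorphisms are multiplicative and natural in $k$. Proposition \ref{prop:algebraization} now gives $\MU_*\B\cong V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A Galois extension is perfect \cite[Pr.6.2.1]{Rog} and separable. If it is faithful and has flat $\MU$-homology, the K\"unneth isomorphism shows that this homology is a Galois comodule algebra. So the functor is well defined.

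Let $\B$ and $\B'$ be perfect separable $\A$-algebras with flat $\MU$-homology. By Corollary \ref{cor:idempotents}, the idempotents of $\pi_0(\B\otimes_\A\B')$ are the primitive idempotents of $\MU_*\B\otimes_{\MU_*\A}\MU_*\B'$. The condition in \eqref{eq:maps} concerns a map of perfect modules, so it can be checked on $\MU_*$. Thus $\Map(\B,\B')$ is the set of maps of comodule algebras $\MU_*\B\to\MU_*\B'$ under $\MU_*\A$. This proves full faithfulness.

Given $V$, let $\B$ be as in Proposition \ref{prop:existence}. By the previous paragraph, the action of $G$ lifts uniquely to $\B$. The map $\B\otimes_\A\B\to\prod_G\B$ is an $\MU$-equivalence of perfect modules, hence an equivalence.

Let $I\to\A$ be the fiber of $\A\to\B$. It is null after tensoring with $\MU$, because $\MU_*\A\to V$ is a split injection of projective modules. Apply the nilpotence theorem to the tensor algebra on the dual of $I$. This shows that $I^{\otimes m}\to\A$ is null for some $m$, so $\A$ lies in the thick tensor ideal generated by $\B$. Consequently $\B$ is faithful. It also follows that $\A\to\B^{hG}$ is an equivalence, since $\B^{hG}$ is the totalization of the Amitsur complex of $\B$. This proves essential surjectivity.

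For the last assertion, recall that $\M_\A^\ori\simeq\colim\Spec(\A\otimes\MP^{\otimes(\bullet+1)})$, where $\MP$ is periodic complex bordism \cite[\S4]{BDL}. A $G$-torsor for the fpqc topology over an affine is affine and finite \'etale. It is determined by its $\pi_0$, by \cite[Th.7.5.0.6]{HA}. So $G$-torsors over $\M_\A^\ori$ are equivalent to $G$-Galois comodule algebras over the even part $\MU_{2*}\A$. Extend scalars to $\MU_*\A$ and let $\B$ be the realization. Then $\M_\B^\ori\to\M_\A^\ori$ is the given torsor.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thmC}]
Base change along $R\to R'$ does not change $\MU$-homology. By Theorem \ref{thmA}, both sides are equivalent to the same groupoid of comodule algebras.
\end{proof}

\subsubsection{Consequences}
Following \cite{BDL}, a complex-periodic stack $\X$ is \emph{reconstructible} if the unit map $\X\to\M^\ori_{\Gamma(\cO_\X)}$ is an equivalence.

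\begin{cor}\label{cor:reconstructible}
Let $\Y\to\X$ be a $G$-torsor over a reconstructible stack. Then $\Y$ is reconstructible, and $\Gamma(\cO_\X)\to\Gamma(\cO_\Y)$ is a faithful $G$-Galois extension.
\end{cor}
\begin{proof}
Put $\A=\Gamma(\cO_\X)$. The global sections of $\M_\A^\ori$ are the $\MU$-nilpotent completion of $\A$, so $\A$ is complete. By Theorem \ref{thmA}, $\Y\simeq\M_\B^\ori$ for a faithful $G$-Galois extension $\B$. Being a perfect $\A$-module, $\B$ is also complete. Hence $\B\simeq\Gamma(\cO_\Y)$.
\end{proof}

\begin{example}
Suppose that $m$ is invertible in $\A$ and that $\M_\A^\heartsuit$ carries an elliptic curve. Full level $m$ structures on this curve define a faithful $\mathrm{GL}_2(\Z/m)$-Galois extension of $\A$. No map from $\mathrm{TMF}$ to $\A$ is required.
\end{example}

\begin{example}
Suppose that there is an even periodic $\E_\infty$ $\A$-algebra $E$, with $\pi_0E$ regular Noetherian, such that $\MU_*\A\to\MU_*E$ is faithfully flat. By Mathew \cite[\S6]{Mat16}, every faithful Galois extension of $E$ is flat. By faithfully flat descent, every faithful Galois extension of $\A$ then has flat $\MU$-homology. So Theorem \ref{thmA} describes the whole Galois theory of $\A$. The hypothesis passes to the source of any $\MU$-equivalence $\A'\to\A$, for instance from $L_n\A$ to $L_n^f\A$.
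\end{example}

\end{document}
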